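\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ht}{\mathcal{H}_2}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{^{\mathrm{T}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trace}{tr}
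\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}

\title{Interpolatory $\Ht$-optimality Conditions for Structured Systems without Diagonalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known interpolatory conditions for $\Ht$-optimal structured reduced-order models assume that the unknown optimum has simple poles and is diagonalizable or, in the port-Hamiltonian case, has a definite dissipation matrix. We remove these assumptions. For general structures, including time-delay systems, we characterize stationarity by sums of residues at the mirrored poles, together with an integral over a finite time window whose minimal length we determine. For second-order and port-Hamiltonian models the sums decouple: an optimal approximant of $H$ is a bitangential Hermite interpolant of $H+\Xi$ at each of its mirrored poles. The correction $\Xi$ is a constant matrix for second-order models. For port-Hamiltonian models it is a lossless transfer function with poles at imaginary spectral zeros. In certain rank-degenerate cases these statements must be modified. We give the modified conditions and show that the modification is necessary. We also show that every such correction occurs, up to scaling, at a global minimizer.
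\end{abstract}

\section{Introduction}

Consider a linear time-invariant system with $m$ inputs and $p$ outputs whose transfer function $H$ lies in the Hardy space $\Ht$ of the open right half-plane $\CC_+$. In $\Ht$-optimal reduced-order modeling one looks for a stable model of small order whose transfer function $\hH$ minimizes
\begin{equation}\label{eq:cost}
 \|\Delta\|_{\Ht}^2=\frac1{2\pi}\int_{-\infty}^{\infty}\|\Delta(\ii\omega)\|_{\mathrm F}^2\,d\omega,\qquad \Delta=H-\hH .
\end{equation}
Suppose that no structure is imposed and that a minimizer $\hH(s)=\sum_k c_kb_k^*/(s-\lambda_k)$ has distinct poles. Then, at the mirrored poles $\sigma_k=-\overline{\lambda_k}$,
\begin{equation}\label{eq:classical}
 H(\sigma_k)b_k=\hH(\sigma_k)b_k,\qquad c_k^*H(\sigma_k)=c_k^*\hH(\sigma_k),\qquad c_k^*H'(\sigma_k)b_k=c_k^*\hH'(\sigma_k)b_k .
\end{equation}
These bitangential Hermite conditions \cite{ML67,GAB08} underlie the iterative rational Krylov algorithm (IRKA). Multiple poles are treated in \cite{VGA10}.

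The reduced model is often required to be a second-order, port-Hamiltonian (pH), or time-delay system, and then \eqref{eq:classical} is no longer necessary. Beattie and Benner \cite{BB14} found conditions for modally damped second-order models and a partial set for pH models. Special delay equations were treated in \cite{PPS15,PGB16}. Mlinari\'c, Benner, and Gugercin \cite{MBG23} unified and extended these results. Their main theorem \cite[Theorem~3.3]{MBG23} concerns models $C(\sum_i\alpha_i(s)A_i)^{-1}B$ with diagonal $A_i$, simple and pairwise distinct poles, and a suitable sequence of contours separating the poles. As they point out, simultaneous diagonalizability is not generic for three or more matrices. For pH models they assume distinct poles and a positive definite dissipation matrix, and their full set of conditions depends on the realization unless the state matrix is normal. They also ask whether structured variants of IRKA, such as those of \cite{Wya12,GPBS12}, can attain optimality.

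Recent work extends \eqref{eq:classical} for unstructured models to infinite-dimensional input and output spaces \cite{TBG26} and to other norms \cite{DAKV26}. Gradient-based optimization of general delay models is developed in \cite{PM26}. We know of no interpolatory conditions for nondiagonalizable second-order or delay models, or for pH models with singular dissipation.

We prove the following.
\begin{enumerate}
\item For general structures, stationarity is equivalent to a set of residue conditions (Theorem~\ref{thm:general}). We need a growth condition on the scalar functions $\alpha_i$, which all exponential polynomials satisfy, but no assumption on the optimum beyond stability.
\item An optimal second-order model of dimension $r\ge\max(m,p)$ satisfies \eqref{eq:classical} with $H$ replaced by $H+\Xi$, for one constant matrix $\Xi$ (Theorem~\ref{thm:so}). For smaller $r$ we determine exactly which minimal models can violate this.
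\item Every optimal pH model satisfies \eqref{eq:classical} with $H$ replaced by $H+\Xi$, where $\Xi$ has Foster form (Theorem~\ref{thm:ph}). Except in one doubly degenerate case, $\Xi$ is lossless. It follows that a limit of IRKA-PH \cite{GPBS12} can be optimal only if it satisfies all the unstructured conditions.
\item For time-delay models with an invertible delay matrix, the conditions are four series over the mirrored poles, whether or not the matrices commute (Theorem~\ref{thm:td}).
\end{enumerate}
All four results allow multiple poles, with \eqref{eq:classical} read as in Definition~\ref{def:interp}.

Section~\ref{sec:setting} fixes the setting and collects two lemmas. Section~\ref{sec:general} treats general structures. Sections~\ref{sec:so}, \ref{sec:ph}, and~\ref{sec:td} treat second-order, pH, and time-delay systems, each with examples that show the results to be sharp. Section~\ref{sec:concl} concludes.

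\section{Structured $\Ht$-optimal Reduced-order Modeling}\label{sec:setting}

\subsection{Setting}

The full-order model enters only through $H$, so we write the reduced matrices without hats. We put $F^\sim(s)=F(-\bar s)^*$ and $\langle G,F\rangle=\frac1{2\pi}\int\trace(F^\sim G)(\ii\omega)\,d\omega$. For constant matrices, $\langle\cdot,\cdot\rangle$ is the Frobenius product. A function is \emph{real} if $F(\bar s)=\overline{F(s)}$.

Fix entire functions $\alpha_1,\dots,\alpha_q$ and a field $\mathbb F\in\{\RR,\CC\}$. A structured model is given by
\begin{equation}\label{eq:model}
 \hH(s)=C\cA(s)^{-1}B,\qquad \cA(s)=\sum_{i=1}^q\alpha_i(s)A_i,\qquad X=\cA^{-1}B,\qquad Y=C\cA^{-1}.
\end{equation}
Here $B\in\mathbb F^{r\times m}$ and $C\in\mathbb F^{p\times r}$ are free, and $(A_1,\dots,A_q)$ ranges over a translate of a subspace $\cV\subseteq(\mathbb F^{r\times r})^q$. Diagonal, symmetric, and unconstrained coefficients are all special cases. If $\mathbb F=\RR$, we assume that $H$ and the $\alpha_i$ are real.

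The model is \emph{stable} if $\cA$ is invertible on the closed right half-plane, $\cA^{-1}\in\Ht$, and $\alpha_i\cA^{-1}\in\mathcal H_\infty$ for all $i$. By the Neumann series, the stable models form an open set on which $\hH\in\Ht$ depends smoothly on the matrices. The range of the derivative is the finite-dimensional space
\[
 \cT=\Big\{\delta C\,X+Y\delta B-\sum_i\alpha_i\,YV_iX\ :\ \delta B\in\mathbb F^{r\times m},\ \delta C\in\mathbb F^{p\times r},\ (V_i)\in\cV\Big\}.
\]
A stable model is \emph{stationary} if $\langle\Delta,F\rangle=0$ for all $F\in\cT$; compare \cite[Remark~2.5]{MBG23}. It is \emph{locally optimal} if its matrices locally minimize \eqref{eq:cost} within the class considered. In the classes \eqref{eq:model}, locally optimal models are stationary.

\subsection{Interpolation at Mirrored Poles}

For the rest of this section, $(A,B,C)$ is a real triple with $A\in\RR^{n\times n}$ Hurwitz, and $\cA(s)=sI-A$. For $F$ analytic in $\CC_+$, define $\Gamma(F)=(\Gamma_A(F),\Gamma_B(F),\Gamma_C(F))$ by
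\[
 \Gamma_A(F)=-\sum\Res Y^\sim FX^\sim,\qquad \Gamma_B(F)=-\sum\Res Y^\sim F,\qquad \Gamma_C(F)=-\sum\Res FX^\sim ,
\]
where the sums run over the poles in $\CC_+$.

\begin{definition}\label{def:interp}
The model \emph{interpolates} a function $G$ if $\Gamma(G-\hH)=0$.
\end{definition}

This is the residue form of bitangential interpolation \cite{BGR90}, which includes multiple poles. Suppose $A=\sum_k\lambda_kx_ky_k^*$ has distinct eigenvalues and biorthogonal eigenvectors, and put $b_k=B\tr y_k$ and $c_k=Cx_k$. Then
\[
 \Gamma_C(F)y_k=F(\sigma_k)b_k,\qquad x_k^*\Gamma_B(F)=c_k^*F(\sigma_k),\qquad x_j^*\Gamma_A(F)y_k=-c_j^*F[\sigma_j,\sigma_k]b_k ,
\]
where $F[\cdot,\cdot]$ is the divided difference. In this case Definition~\ref{def:interp} is exactly \eqref{eq:classical} with $G$ in place of $H$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(a)] The gradient of \eqref{eq:cost} with respect to $(A,B,C)$ is $-2\Gamma(\Delta)$.
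\item[(b)] For every $F$, $\ \Gamma_AA\tr-A\tr\Gamma_A+\Gamma_BB\tr-C\tr\Gamma_C=0$.
\item[(c)] Passing to $(QAQ^{-1},QB,CQ^{-1})$ turns $\Gamma$ into $(Q^{-\mathrm T}\Gamma_AQ\tr,\,Q^{-\mathrm T}\Gamma_B,\,\Gamma_CQ\tr)$.
\item[(d)] For a constant matrix $D$ and $\omega\in\RR$,
\begin{gather*}
 \Gamma(D)=(0,\ C\tr D,\ DB\tr),\qquad \Gamma(sD)=-(C\tr DB\tr,\ A\tr C\tr D,\ DB\tr A\tr),\\
 \Gamma\big(D/(s-\ii\omega)\big)=\big(Y(\ii\omega)^*DX(\ii\omega)^*,\ Y(\ii\omega)^*D,\ DX(\ii\omega)^*\big).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\Ht$, Cauchy's formula gives $\Gamma_A(F)=\frac1{2\pi}\int Y^\sim FX^\sim d\omega$, and likewise for $\Gamma_B$ and $\Gamma_C$. The derivative of $\hH$ is $Y\delta A\,X+Y\delta B+\delta C\,X$, which yields (a). Part (b) follows from $X^\sim A\tr=-sX^\sim-B\tr$ and $A\tr Y^\sim=-sY^\sim-C\tr$. For (c), note that $X$ and $Y$ become $QX$ and $YQ^{-1}$. For (d), the residues of a rational function, including the one at infinity, sum to zero.
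\end{proof}

Part (a) is a form of the classical gradient formulas \cite{Wil70,VGA10}. Part (b) will be the reason why the conditions decouple.

\subsection{Constructing Global Minimizers}

Our examples rely on the following lemma.

\begin{lemma}\label{lem:global}
Let $(A,B,C)$ be minimal. Let $\Sigma\ni\hH$ be a set of transfer functions of real stable triples of order $n$, and let $\Delta_0\in\Ht$ be real. Suppose there is a constant $c$ such that
\begin{equation}\label{eq:ell}
 \ell:=\big\langle\Gamma(\Delta_0),\,(A'-A,B'-B,C'-C)\big\rangle\le c\varrho^2
\end{equation}
for all triples $(A',B',C')$ that have their transfer function in $\Sigma$ and lie at a sufficiently small distance $\varrho$ from $(A,B,C)$. Then, for all small $\varepsilon>0$, $\hH$ is the unique best approximation in $\Sigma$ of $H=\hH+\varepsilon\Delta_0$.
\end{lemma}

\begin{proof}
For $\hH_1\in\Sigma$ and $\delta=\|\hH_1-\hH\|_{\Ht}$,
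\[
 \|H-\hH_1\|_{\Ht}^2-\|H-\hH\|_{\Ht}^2=\delta^2-2\varepsilon\langle\Delta_0,\hH_1-\hH\rangle .
\]
It therefore suffices to bound the last inner product from above by a constant times $\delta^2$. If $\delta$ is bounded away from zero, the Cauchy--Schwarz inequality does this. For small $\delta$ the bound follows from \eqref{eq:ell} and Taylor's formula, once $\hH_1$ has a realization within $O(\delta)$ of $(A,B,C)$.

To find one, we use the Ho--Kalman construction. Let $F=(I-A)^{-1}$, and let $\mathcal O$ and $\mathcal C$ be the observability and controllability matrices of $(F,B,CF)$. Use primes for a realization of $\hH_1$. The entries of $\mathcal{OC}$ and $\mathcal OF\mathcal C$ are, up to sign, Taylor coefficients of $\hH$ at $s=1$, which are bounded functionals on $\Ht$. Hence
\[
 \mathcal O'\mathcal C'=\mathcal{OC}+O(\delta),\qquad \mathcal O'F'\mathcal C'=\mathcal OF\mathcal C+O(\delta).
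\]
In particular, $\mathcal O^+\mathcal O'$ is invertible, and after a change of basis it equals $I$. Then $\mathcal C'=\mathcal C+O(\delta)$. Since $\mathcal C$ has full row rank, $F'=F+O(\delta)$ and $\mathcal O'=\mathcal O+O(\delta)$ follow. This gives the required realization.
\end{proof}

Let $\Xi$ be real, rational, and analytic in $\CC_+$. Entrywise Hermite interpolation at the mirrored poles gives a real rational $\Delta_0\in\Ht$ with $\Gamma(\Delta_0)=-\Gamma(\Xi)$. For $H=\hH+\varepsilon\Delta_0$, the model then interpolates $H+\varepsilon\Xi$. We say that such a $\Delta_0$ is \emph{adapted} to $\Xi$.

\section{Interpolatory Conditions for General Structured Dynamics}\label{sec:general}

We return to \eqref{eq:model} and assume that each $\alpha_i^\sim$ is of \emph{bounded type} in $\CC_+$, that is, a quotient of two bounded analytic functions. This is a property of the model class and does not involve the optimum. It holds for all exponential polynomials, hence for every structure treated in \cite[Sections~4--6]{MBG23}.

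We use the following standard facts \cite{dB68,Dur70}. Let $g\not\equiv0$ be of bounded type in $\CC_+$ and analytic on its closure. Then $g$ is the product of a convergent Blaschke product, an outer function, and $e^{hs}$, where
\[
 h=h(g)=\limsup_{x\to+\infty}x^{-1}\log|g(x)|\in\RR
\]
is the \emph{mean type}. The mean type is additive on products. If $g$ is square integrable on the imaginary axis, then $g\in\Ht$ if and only if $h(g)\le0$.

Fix a stable model. Let $\sigma_1,\sigma_2,\ldots\in\CC_+$ be the distinct zeros of $d=\det\cA^\sim$, in any order, with multiplicities $m_k$. Since $d$ is of bounded type, there is a Blaschke product $\theta$ with a zero of order $2m_k$ at each $\sigma_k$. We normalize its factors to be nonnegative at $s=1$. Let $\theta_n$ be the partial product over $k\le n$, and let $\chi_n=\theta/\theta_n$. Then $|\chi_n|=1$ on the imaginary axis, and $\chi_n\to1$ locally uniformly on the closed right half-plane. In place of contours we use the summation method
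\[
 \fS[G]=\lim_{n\to\infty}\sum_{k\le n}\Res_{\sigma_k}(\chi_nG).
\]
If there are finitely many $\sigma_k$, this is the ordinary sum of residues.

\begin{lemma}\label{lem:window}
There is a smallest $T\ge0$ such that $e^{-Ts}\theta F^\sim\in\Ht$ for all $F\in\cT$. It is the maximum of $0$ and the numbers $h(g)-2h(d)$, where $g$ runs over the nonzero entries of $d^2F^\sim$ for $F$ in a basis of $\cT$.
\end{lemma}

\begin{proof}
By Cramer's rule, $g$ is a polynomial in the $\alpha_i^\sim$, so it is entire and of bounded type. The corresponding entry $g\theta/d^2$ of $\theta F^\sim$ is analytic on the closed right half-plane and of bounded type. It is square integrable on the axis and has mean type $h(g)-2h(d)$. The facts above now give the claim.
\end{proof}

We call $T$ the \emph{window length} of the model. We write $\check F$ for the impulse response of $F\in\Ht$, and we put $\Delta_T(s)=\int_T^\infty e^{-st}\check\Delta(t)\,dt$.

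\begin{theorem}\label{thm:general}
Let $H\in\Ht$, let the $\alpha_i^\sim$ be of bounded type, and let the model \eqref{eq:model} be stable with window length $T$.
\begin{enumerate}
\item[(a)] The model is stationary if and only if
\begin{equation}\label{eq:general}
 \fS\big[\trace(F^\sim\Delta_T)\big]=\int_0^T\trace\big(\check F(t)^*\check\Delta(t)\big)\,dt\qquad\text{for all }F\in\cT .
\end{equation}
The limit on the left always exists. If $T=0$, then \eqref{eq:general} reads
\begin{equation}\label{eq:T0}
 \fS[\Delta X^\sim]=0,\qquad \fS[Y^\sim\Delta]=0,\qquad \fS\Big[\sum_i\alpha_i^\sim\trace(V_i^*Y^\sim\Delta X^\sim)\Big]=0\quad\text{for all }(V_i)\in\cV .
\end{equation}
\item[(b)] The window cannot be shortened. If $0\le t<T$, there is an $H\in\Ht$ for which the model is not stationary, although $\check\Delta=0$ on $[0,t]$ and $\Delta$ vanishes to order $2m_k$ at every $\sigma_k$.
\end{enumerate}
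\end{theorem}

\begin{proof}
(a) Let $F\in\cT$. By Parseval's identity, $\langle\Delta,F\rangle$ equals the right-hand side of \eqref{eq:general} plus $\langle\Delta_T,F\rangle$. Both $e^{Ts}\Delta_T$ and $e^{-Ts}\theta F^\sim$ are in $\Ht$, so $u=\theta\trace(F^\sim\Delta_T)$ is in the Hardy space $\mathcal H_1$. Hence $\int u(\ii\omega)\,d\omega=0$, and Cauchy's formula holds for $u$ and its derivatives. Expanding the rational function $1/\theta_n$ in partial fractions gives
\[
 \frac1{2\pi}\int_{-\infty}^\infty\frac{u}{\theta_n}(\ii\omega)\,d\omega=-\sum_{k\le n}\Res_{\sigma_k}\frac u{\theta_n}.
\]
Now $u/\theta_n=\chi_n\trace(F^\sim\Delta_T)$. By dominated convergence, the left-hand side tends to $\langle\Delta_T,F\rangle$. Thus $\langle\Delta_T,F\rangle=-\fS[\trace(F^\sim\Delta_T)]$, which proves the equivalence. Inserting the three kinds of elements of $\cT$ gives \eqref{eq:T0}.

(b) For some $F\in\cT$, the function $e^{-ts}\theta F^\sim$ is not in $\Ht$. Functions of bounded type are determined by their boundary values, so its boundary function is not that of an $\Ht$ function either. The annihilator of $\Ht$ in $\mathcal L_2(\ii\RR)$ under the bilinear pairing $\int fg\,d\omega$ is $\Ht$ itself. So there is a $G\in\Ht$ with $\langle e^{-ts}\theta G,F\rangle\ne0$. If $\mathbb F=\RR$, then $\theta$ and $F$ are real, and $G$ can be taken real. Put $H=\hH+e^{-ts}\theta G$.
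\end{proof}

The choice $H=\hH$ gives the same data as in (b) and makes the model stationary. Hence interpolation data alone can characterize stationarity if and only if $T=0$.

At a simple zero $\lambda_k=-\overline{\sigma_k}$ of $\det\cA$, the residues involve only tangential data. There we have
\[
 \cA(s)^{-1}=\frac{v_kw_k^*}{s-\lambda_k}+S_k+O(s-\lambda_k),
\]
where $v_k$ and $w_k$ are right and left null vectors of $\cA(\lambda_k)$. Put $b_k=B^*w_k$ and $c_k=Cv_k$. Multiplying Laurent series gives
\begin{equation}\label{eq:simple}
\begin{aligned}
 \Res_{\sigma_k}\Delta X^\sim&=-\Delta(\sigma_k)b_kv_k^*,\qquad \Res_{\sigma_k}Y^\sim\Delta=-w_kc_k^*\Delta(\sigma_k),\\
 \Res_{\sigma_k}\alpha_i^\sim Y^\sim\Delta X^\sim&=\big[c_k^*(\alpha_i^\sim\Delta)'(\sigma_k)b_k\big]w_kv_k^*\\
 &\quad-\overline{\alpha_i(\lambda_k)}\big[w_kc_k^*\Delta(\sigma_k)(S_kB)^*+(CS_k)^*\Delta(\sigma_k)b_kv_k^*\big].
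\end{aligned}
\end{equation}

\begin{remark}
Let $\cV$ consist of diagonal matrices, let $\cA=\diag(a_\ell)$, and let $\lambda_k$ be a zero of $a_\ell$. Then $v_k=e_\ell$, $w_k^*=e_\ell\tr/a_\ell'(\lambda_k)$, and $(S_k)_{\ell\ell}=-a_\ell''(\lambda_k)/(2a_\ell'(\lambda_k)^2)$. The residues \eqref{eq:simple} become the summands of \cite[Theorem~3.3]{MBG23}.

The contour argument given there applies to functions that tend to zero at infinity in the closed right half-plane, a property that not every $\Ht$ function has. Applied to $\theta G$ with rational $G\in\Ht$, it yields $\theta G\perp\cT$. By density and the proof of (b), the contour hypothesis of \cite{MBG23} therefore forces $T=0$.
\end{remark}

\begin{remark}
Some growth condition on the $\alpha_i$ is needed. The entire function $\alpha(s)=\exp\int_0^s(1-e^{-z})z^{-1}dz$ has no zeros and grows like $|s|$ in $\CC_+$. Its reciprocal is in $\Ht$ but is not of exponential type. So $\hH=1/\alpha$ has no poles, and its impulse response is not supported in any finite window.
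\end{remark}

\section{Second-order Systems}\label{sec:so}

Consider the models
\begin{equation}\label{eq:so}
 \hH(s)=C(s^2I+sE+K)^{-1}B
\end{equation}
with arbitrary real $E,K\in\RR^{r\times r}$, $B\in\RR^{r\times m}$, $C\in\RR^{p\times r}$, subject only to stability. The results of \cite{BB14} and \cite[Theorem~4.1]{MBG23} concern the subclass with diagonal $E$ and $K$. In this section, $\Gamma$ and interpolation refer to the first-order realization
\[
 \bA=\begin{bmatrix}0&I\\-K&-E\end{bmatrix},\qquad \bB=\begin{bmatrix}0\\B\end{bmatrix},\qquad \bC=\begin{bmatrix}C&0\end{bmatrix},
\]
which need not be minimal.

\subsection{Interpolatory Conditions}

\begin{theorem}\label{thm:so}
Let $H\in\Ht$ be real and let the model \eqref{eq:so} be stable.
\begin{enumerate}
\item[(a)] The model is stationary if and only if there are $M\in\RR^{r\times m}$ and $N\in\RR^{p\times r}$ such that
\begin{equation}\label{eq:MN}
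 \Gamma_A(\Delta)=0,\qquad \Gamma_B(\Delta)=\begin{bmatrix}M\\0\end{bmatrix},\qquad \Gamma_C(\Delta)=\begin{bmatrix}0&N\end{bmatrix},\qquad MB\tr=C\tr N .
\end{equation}
In particular, it is stationary if it interpolates $H+\Xi$ for a constant $\Xi\in\RR^{p\times m}$.
\item[(b)] If the model is locally optimal, then it interpolates $H+\Xi$ for a constant $\Xi\in\RR^{p\times m}$, unless
\begin{equation}\label{eq:so-exc}
 \rank C<r=\rank B<m\qquad\text{or}\qquad \rank B<r=\rank C<p .
\end{equation}
Neither exception can occur if $r\ge\max(m,p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:gamma}(a), stationarity means that the second block rows of $\Gamma_A$ and $\Gamma_B$ and the first block of $\Gamma_C$ vanish. So \eqref{eq:MN} is sufficient. Conversely, write $\Gamma_A=\left[\begin{smallmatrix}G\\0\end{smallmatrix}\right]$, and write $\Gamma_B$ and $\Gamma_C$ as in \eqref{eq:MN}. Then $\bA\tr\Gamma_A=\left[\begin{smallmatrix}0\\G\end{smallmatrix}\right]$, while the other three terms in Lemma~\ref{lem:gamma}(b) have a zero second block row. Hence $G=0$, and what remains of the identity is $MB\tr=C\tr N$.

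By Lemma~\ref{lem:gamma}(d), interpolating $H+\Xi$ is the same as \eqref{eq:MN} with
\begin{equation}\label{eq:MNXi}
 M=-C\tr\Xi,\qquad N=-\Xi B\tr .
\end{equation}

(b) We compare the model with other second-order realizations of $\hH$. For $\kappa\in\ker C$, $\eta\in\ker B\tr$, and small $t\neq0$, put
\[
 P=\begin{bmatrix}I&t\kappa\eta\tr\end{bmatrix},\qquad Q=\begin{bmatrix}P\\P\bA\end{bmatrix}=I+O(t).
\]
Since $P\bA Q^{-1}=[0\ \ I]$, $P\bB=0$, and $\bC=CP$, the triple $(Q\bA Q^{-1},Q\bB,\bC Q^{-1})$ again has second-order form. It is close to the original triple and has the same transfer function. It is therefore locally optimal too, and satisfies \eqref{eq:MN}. By Lemma~\ref{lem:gamma}(c), $\Gamma_B=P\tr M_t$ for some $M_t$, and $\Gamma_CP\tr=0$. Comparing blocks gives
\begin{equation}\label{eq:kappaeta}
 \eta\kappa\tr M=0,\qquad N\eta\kappa\tr=0 .
\end{equation}

We claim that $M=C\tr D_1$ for some $D_1$. This is trivial if $\rank C=r$. It follows from $MB\tr=C\tr N$ if $\rank B=m$. If $\rank B<r$, we can take $\eta\ne0$, and it follows from \eqref{eq:kappaeta}. The only case left is the first one in \eqref{eq:so-exc}. In the same way, $N=D_2B\tr$ for some $D_2$, except in the second case of \eqref{eq:so-exc}.

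Now $C\tr(D_1-D_2)B\tr=0$. With $\Pi$ the orthogonal projector onto $\range C$, the matrix $\Xi=-\Pi D_1-(I-\Pi)D_2$ satisfies \eqref{eq:MNXi}.
\end{proof}

If $\hH(s)=\sum_{k=1}^{2r}c_kb_k^*/(s-\lambda_k)$ has distinct poles, the conclusion of (b) reads
\[
 (H(\sigma_k)+\Xi)b_k=\hH(\sigma_k)b_k,\qquad c_k^*(H(\sigma_k)+\Xi)=c_k^*\hH(\sigma_k),\qquad c_k^*H'(\sigma_k)b_k=c_k^*\hH'(\sigma_k)b_k
\]
for $k=1,\dots,2r$. By (a), the last condition also holds in the cases \eqref{eq:so-exc}. The matrix $\Xi$ is a Lagrange multiplier for the constraint $\bC\bB=0$, which all second-order models satisfy. Interpolants with a constant shift have been used before in $\mathcal H_\infty$ model reduction \cite{FBG13}, where the shift is a design parameter.

\subsection{Sharpness}

\begin{proposition}\label{prop:so}
Fix a stable model \eqref{eq:so} of McMillan degree $2r$.
\begin{enumerate}
\item[(a)] For every $\Xi\in\RR^{p\times m}$ and all small $\varepsilon>0$, there is a real rational $H$ such that $\hH$ is its unique best second-order approximation and the model interpolates $H+\varepsilon\Xi$.
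\item[(b)] If \eqref{eq:so-exc} holds, there is a real rational $H$ such that $\hH$ is its unique best second-order approximation, but the model interpolates $H+\Xi$ for no constant $\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We verify \eqref{eq:ell}.

(a) Let $\Delta_0$ be adapted to $\Xi$. Since $\bC'\bB'=\bC\bB=0$,
\[
 \ell=-\big\langle\Xi,\ \bC(\bB'-\bB)+(\bC'-\bC)\bB\big\rangle=\big\langle\Xi,\ (\bC'-\bC)(\bB'-\bB)\big\rangle=O(\varrho^2).
\]

(b) By transposition, it suffices to treat the first case of \eqref{eq:so-exc}. Choose nonzero $\kappa\in\ker C$ and $e\in\ker B$. Let $W$ be the observability Gramian of $(\bA,\bC)$, and put
\[
 \Delta_0=\bC(sI-\bA)^{-1}W^{-1}\begin{bmatrix}\kappa\\0\end{bmatrix}e\tr .
\]
Then $\Gamma(\Delta_0)$ has the form \eqref{eq:MN} with $M=\kappa e\tr$ and $N=0$, so \eqref{eq:MNXi} is impossible. A nearby triple with a second-order transfer function is minimal, hence similar to a second-order triple. Thus $\bB'=\left[\begin{smallmatrix}B_1'\\B_2'\end{smallmatrix}\right]$ has rank at most $r$. As $B_2'$ has rank $r$, we get $B_1'=B_1'(B_2')^+B_2'$. Therefore $\ell=\kappa\tr B_1'(B_2')^+(B_2'-B)e=O(\varrho^2)$.
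\end{proof}

So every minimal model, however far from diagonalizable, is the global optimum for some $H$, and the constant $\Xi$ cannot be dropped. For $m=p=1$ and a minimal optimum, the error equals $-\Xi$ at every mirrored pole. A method that makes the error vanish at even one mirrored pole can therefore be optimal only if $\Xi=0$, that is, only if its result is also stationary among all unstructured models of order $2r$.

\section{Port-Hamiltonian Systems}\label{sec:ph}

Now let $p=m$, and consider the real models
\begin{equation}\label{eq:ph}
 \hH(s)=B\tr(sI-A)^{-1}B,\qquad A=J-R\in\RR^{r\times r}\text{ Hurwitz},\qquad J=-J\tr,\qquad R=R\tr\succeq0 .
\end{equation}
The results of \cite{BB14} and \cite[Section~5]{MBG23} assume $R\succ0$ and distinct poles. We cover the whole class.

From $B=(sI-A)X(s)$ we obtain
\[
 \Phi(\omega):=\hH(\ii\omega)+\hH(\ii\omega)^*=2X(\ii\omega)^*RX(\ii\omega),\qquad \Phi_\infty:=\lim_{\omega\to\infty}\omega^2\Phi(\omega)=2B\tr RB .
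\]
The points $\ii\omega$ at which $\Phi(\omega)$ is singular are the imaginary \emph{spectral zeros}. Let $\rho=\max_\omega\rank\Phi(\omega)$, so that $\rho\le\rank B\le m$. Let $\Pi$ be the orthogonal projector onto the range of $B\tr B=\lim_{s\to\infty}s\hH(s)$. All of these quantities depend only on $\hH$.

\subsection{Interpolatory Conditions}

\begin{definition}
A \emph{multiplier} for $\hH$ is a real rational function in Foster form,
\[
 \Xi(s)=\Xi_0+s\,\Xi_\infty+\sum_j\frac{M_j}{s-\ii\omega_j},\qquad \omega_j\in\RR,
\]
with $\Xi_0=-\Xi_0\tr$, $\Xi_\infty=\Xi_\infty\tr\succeq0$, $M_j=M_j^*$, and $\Pi M_j\Pi\succeq0$, such that
\[
 \Phi_\infty\Xi_\infty=0,\qquad \Phi(\omega_j)M_j=0 .
\]
It is \emph{lossless} if all $M_j\succeq0$, that is, if $\Xi$ is a lossless positive real function.
\end{definition}

\begin{theorem}\label{thm:ph}
Let $H\in\Ht$ be real.
\begin{enumerate}
\item[(a)] Every locally optimal model \eqref{eq:ph} interpolates $H+\Xi$ for some multiplier $\Xi$.
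\item[(b)] Unless $\rho<\rank B<m$, the multiplier can be chosen lossless and of McMillan degree at most $\dim\ker R$.
\item[(c)] Conversely, a model that interpolates $H+\Xi$ for a multiplier $\Xi$ satisfies the Karush--Kuhn--Tucker conditions of the problem, namely
\begin{equation}\label{eq:kkt}
 \Gamma(\Delta)=(Z,G,-G\tr)\quad\text{for some $G$ and some }Z=Z\tr\succeq0\text{ with }RZ=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof splits the matrix $Z$ into frequencies, as Rantzer does in his proof of the Kalman--Yakubovich--Popov lemma \cite{Ran96}. When $\rank B<m$, this does not account for all of $G$, and we add a second-order argument. For that we need a real version of a fact from semidefinite inertia theory; compare \cite{CS63}.

\begin{lemma}\label{lem:inertia}
For every real square matrix $F$ and every $s_0>0$, there is a nonsingular real symmetric $S$ with $(Fx)\tr S(s_0F-I)x\le0$ for all real $x$.
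\end{lemma}

\begin{proof}
The claim is preserved by similarities and direct sums. Passing to a real Jordan block, we may assume that $F$ or $s_0F-I$ is invertible. After the substitution $y=Fx$ or $y=(s_0F-I)x$, it suffices to show that every real $L$ admits a nonsingular symmetric $S$ with $SL+L\tr S\preceq0$.

Again we may take $L$ to be a real Jordan block. If its eigenvalues are off the imaginary axis, apply Lyapunov's theorem to $L$ or $-L$. If $L=N$ is the nilpotent block of size $n$, let $S_0$ be antidiagonal with $(S_0)_{j,n+1-j}=\pm(-1)^{\min(j,n+1-j)}$. Then $S_0N+N\tr S_0$ is zero for odd $n$. For even $n$ it has a single nonzero entry, which lies on the diagonal, and we choose the common sign to make it negative. In the remaining case, $L=N\otimes I_2+I\otimes\left[\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right]$, and $S=S_0\otimes I_2$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
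\emph{Step 1: the data of a multiplier.} Put $X_j=X(\ii\omega_j)$. The two complementarity conditions are equivalent to $RB\Xi_\infty=0$ and $RX_jM_j=0$. If $z=X_ju$ and $Rz=0$, then $(\ii\omega_j-J)z=Bu$, and hence $Y(\ii\omega_j)^*u=-z$. Lemma~\ref{lem:gamma}(d) now gives $-\Gamma(\Xi)=(Z_\Xi,G_\Xi,-G_\Xi\tr)$, where
\begin{equation}\label{eq:data}
 Z_\Xi=\sum_jX_jM_jX_j^*+B\Xi_\infty B\tr,\qquad G_\Xi=\sum_jX_jM_j-JB\Xi_\infty-B\Xi_0 .
\end{equation}
Since $X_j=X_j\Pi$, we have $Z_\Xi\succeq0$, and clearly $RZ_\Xi=0$. This proves (c).

\emph{Step 2: first-order conditions.} Let the model be locally optimal, and write $Z=\Gamma_A(\Delta)$ and $G=\Gamma_B(\Delta)$. Varying $B$ gives $\Gamma_C(\Delta)=-G\tr$. Locally, $A$ ranges over the convex cone $A+A\tr\preceq0$, so $\langle Z,\delta A\rangle\le0$ for every feasible direction $\delta A$. Taking $\delta A$ skew-symmetric, negative semidefinite, and equal to $R$ gives, in turn, $Z=Z\tr$, $Z\succeq0$, and $RZ=0$. Thus \eqref{eq:kkt} holds, and we must find a multiplier with $(Z_\Xi,G_\Xi)=(Z,G)$. Lemma~\ref{lem:gamma}(b) becomes
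\begin{equation}\label{eq:gauge}
 JZ-ZJ+GB\tr+BG\tr=0 .
\end{equation}

\emph{Step 3: splitting $Z$.} After an orthogonal change of the ports, $B=[B_1\ \ 0]$ with $B_1$ of full column rank. Partition $G=[G_1\ \ G_2]$ accordingly. Factor $Z=V_1V_1\tr+V_2V_2\tr$, where $[V_1\ \ V_2]$ has full column rank and $\range V_2=\range Z\cap\range B$. Then $RV_1=0$, $RV_2=0$, and $V_2=B_1U_{21}$ for some $U_{21}$. Moreover, $Q=[V_1\ \ B_1]$ has full column rank.

With $P=[JV_1\ \ \ G_1+JV_2U_{21}\tr]$, equation \eqref{eq:gauge} reads $PQ\tr+QP\tr=0$. Multiplying on the right by a right inverse of $Q\tr$ shows that $P=QL$ for some $L$. Then $Q(L+L\tr)Q\tr=0$, so $L$ is skew-symmetric. Writing out its blocks gives
\begin{equation}\label{eq:split}
 JV_1=V_1\Omega-B_1U_{11},\qquad G_1=V_1U_{11}\tr-JV_2U_{21}\tr-B_1D_{11},
\end{equation}
with $\Omega$ and $D_{11}$ skew-symmetric.

\emph{Step 4: an auxiliary subspace.} The rational matrix $RX(s)$ has normal rank $\rho$. Let $u_l(s)$ be real polynomial vectors that form a basis of its kernel over the rational functions. Let $\cU\subseteq\ker R$ be the span of all $X(\ii\omega)u_l(\ii\omega)$ with $\omega\in\RR$. This space is closed under conjugation, and we do not distinguish real subspaces from their complexifications. If $\rho=\rank B$, then $u_l(s)\in\ker B$, and so $\cU=0$.

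Fix $s_0>0$ such that the $u_l(s_0)$ span $\ker RX(s_0)$; all but finitely many $s_0$ qualify. By analytic continuation, $X(s_0)\ker RX(s_0)\subseteq\cU$. Put
\[
 \cN=\range[V_1\ \ JV_2\ \ B_1]+\cU .
\]
By \eqref{eq:split}, $\cN$ contains the ranges of $B$, $Z$, and $JZ$. We claim that
\begin{equation}\label{eq:star}
 k\in\ker R\ \text{ and }\ (s_0I-J)k\in\cN\quad\Longrightarrow\quad k\in\cN .
\end{equation}

By \eqref{eq:split} and the definition of $\cU$, the space $\range V_1+\cU$ is spanned by vectors $z$ with $(\ii\omega-J)z\in\range B$ for some real $\omega$. For these, $(s_0I-J)z\equiv(s_0-\ii\omega)z$ modulo $\range B$. Also $(s_0I-J)V_2\equiv-JV_2$. Hence
\[
 \cN\subseteq(s_0I-J)(\range Z+\cU)+\range B .
\]
For $k$ as in \eqref{eq:star}, we thus have $(s_0I-J)(k-z)=Bu$ with $z\in\range Z+\cU\subseteq\cN\cap\ker R$. Since $R(k-z)=0$, this means that $k-z=X(s_0)u$ and $RX(s_0)u=0$. So $k-z\in\cU$, which proves \eqref{eq:star}.

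Let $\pi$ be the orthogonal projector onto $\cN^\perp$. By \eqref{eq:star}, the rule $\pi(s_0I-J)k\mapsto\pi k$, for $k\in\ker R$, defines a linear map on a subspace of $\cN^\perp$. Extend it to a linear map $F$ of $\cN^\perp$ into itself. For $x=\pi(s_0I-J)k$, we have $\pi k=Fx$ and $\pi Jk=(s_0F-I)x$. Apply Lemma~\ref{lem:inertia} and extend the result by zero on $\cN$. We obtain a symmetric $S$ with
\begin{equation}\label{eq:S}
 \ker S=\cN,\qquad k\tr SJk\le0\quad\text{for all }k\in\ker R .
\end{equation}

\emph{Step 5: $\range G\subseteq\cN$.} Let $W=SA+A\tr S$, and let $P_0$ be the orthogonal projector onto $\ker Z$. By \eqref{eq:S}, $SB=0$, $WZ=0$, and $k\tr Wk\le0$ on $\ker R$. Let $\mu$ be the smallest positive eigenvalue of $R$, and put $c=\|W\|^2/(2\mu)$. Write $x=z+k+l$ with $z\in\range Z$, $k\in\ker R\cap\ker Z$, and $l\perp\ker R$. For $t>0$ with $t\|W\|\le\mu$,
\[
 x\tr(-2R+tW-2ct^2P_0)x\le-\mu\|l\|^2+2t\|W\|\|k\|\|l\|-2ct^2\|k\|^2\le0 .
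\]
For $v\in\RR^r$, $e\in\RR^m$, and small $t>0$, define $Q_t=I+tS$ and
\[
 A_t=A-ct^2Q_t^{-1}P_0,\qquad B_t=B+tve\tr,\qquad C_t=B_t\tr Q_t=B\tr+tev\tr+t^2ev\tr S .
\]
Then $Q_tA_t+A_t\tr Q_t=-2R+tW-2ct^2P_0\preceq0$. So $(Q_t^{1/2}A_tQ_t^{-1/2},Q_t^{1/2}B_t)$ is a pH model. It tends to the given model as $t\to0$, and its transfer function is $C_t(sI-A_t)^{-1}B_t$.

Now expand \eqref{eq:cost} as a function of the unconstrained triple. Its gradient is $-2(Z,G,-G\tr)$. The increment of $A$ does not contribute to the linear term, since $P_0Z=0$, and the terms of order $t$ cancel. The change in the cost is therefore
\[
 t^2\big(2v\tr SGe+q_e(v)\big)+O(t^3),
\]
where $q_e(v)$ is half the Hessian in the direction $(0,ve\tr,ev\tr)$. In particular, $q_e$ is a quadratic form in $v$. Local optimality gives $2v\tr SGe+q_e(v)\ge0$ for all $v$, which forces $SGe=0$. As $e$ is arbitrary, $\range G\subseteq\ker S=\cN$.

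\emph{Step 6: assembling $\Xi$.} By Step 5, we can write
\[
 G_2=V_1U_{12}\tr-JV_2U_{22}\tr-B_1D_{12}+G_2'
\]
with real matrices, where the columns of $G_2'$ lie in $\cU$. Define
\[
 U_1=\begin{bmatrix}U_{11}\\U_{12}\end{bmatrix},\quad U_2=\begin{bmatrix}U_{21}\\U_{22}\end{bmatrix},\quad
 \Xi^{(1)}(s)=\begin{bmatrix}D_{11}&D_{12}\\-D_{12}\tr&0\end{bmatrix}+sU_2U_2\tr+U_1(sI-\Omega)^{-1}U_1\tr .
\]
Let $E_j$ be the orthogonal spectral projector of $\Omega$ for the eigenvalue $\ii\omega_j$. The residue of $\Xi^{(1)}$ there is $M_j=U_1E_jU_1\tr\succeq0$. By \eqref{eq:split}, $X_jU_1E_j=V_1E_j$, and we also have $BU_2=V_2$. Hence $\Xi^{(1)}$ is a lossless multiplier of degree at most $\rank Z\le\dim\ker R$. By \eqref{eq:data}, its data are $Z$ and $G-[0\ \ G_2']$.

If $\rank B=m$, the block $G_2$ is absent. If $\rho=\rank B$, then $G_2'=0$. In both cases we take $\Xi=\Xi^{(1)}$, which proves (b).

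In the remaining case, the definition of $\cU$ lets us write
\[
 [0\ \ G_2']=\sum_lX(\ii\nu_l)f_lg_l^*,\qquad \nu_l\in\RR,\quad RX(\ii\nu_l)f_l=0,\quad Bg_l=0 .
\]
Averaging with the complex conjugate, we may assume that the terms come in conjugate pairs. Then $\Xi^{(2)}=\sum_l(f_lg_l^*+g_lf_l^*)/(s-\ii\nu_l)$ is a multiplier, since $\Pi g_l=0$. By \eqref{eq:data}, its data are $0$ and $[0\ \ G_2']$. Taking $\Xi=\Xi^{(1)}+\Xi^{(2)}$ proves (a).
\end{proof}

\begin{corollary}\label{cor:ph}
Let the model \eqref{eq:ph} be locally optimal.
\begin{enumerate}
\item[(a)] If $R\succ0$, it interpolates $H+\Xi_0$ for a constant skew-symmetric $\Xi_0$. If also $m=1$, it interpolates $H$ itself.
\item[(b)] If it satisfies the right tangential conditions $\Gamma_C(\Delta)=0$, then it interpolates $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), note that $R\succ0$ gives $\rho=\rank B$, and apply Theorem~\ref{thm:ph}(b). For (b), we have $G=0$, so $JZ=ZJ$ by \eqref{eq:gauge}. Thus $\range Z$ is invariant under $J$, and $A$ coincides with $J$ on it. Since $A$ is Hurwitz, $Z=0$.
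\end{proof}

For distinct poles, part (a) implies the relations $c_j^*(\Delta(\sigma_j)-\Delta(\sigma_k))b_k=0$ and $c_k^*\Delta'(\sigma_k)b_k=0$ of \cite{BB14}. It completes them without reference to a realization and without the normality assumption of \cite[Theorem~5.3]{MBG23}.

Part (b) answers the question of \cite{MBG23} for IRKA-PH \cite{GPBS12}, whose limits satisfy the right tangential conditions. Such a limit can be optimal only if it is already stationary for the unstructured problem.

\subsection{Sharpness and Examples}

\begin{proposition}\label{prop:ph}
\begin{enumerate}
\item[(a)] Let the model \eqref{eq:ph} be minimal, let $\Xi$ be any lossless multiplier, and let $\Delta_0$ be adapted to $\Xi$. For small $\varepsilon>0$, $\hH$ is the unique best pH approximation of order $r$ of $H=\hH+\varepsilon\Delta_0$.
\item[(b)] There is a globally optimal model with $\rho<\rank B<m$ that interpolates $H+\Xi$ for no lossless multiplier $\Xi$.
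\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a stable triple $(A',B',C')$ with transfer function $\hH_1$, put
\[
 \phi=-\sum_j\operatorname{Re}\trace\big(M_j\hH_1(\ii\omega_j)\big)+\langle\Xi_\infty,C'A'B'\rangle-\langle\Xi_0,C'B'\rangle .
\]
This quantity depends only on $\hH_1$. It is nonpositive on pH models and zero at the given one. By Lemma~\ref{lem:gamma}(d), its gradient there is $-\Gamma(\Xi)=\Gamma(\Delta_0)$. Taylor's formula gives \eqref{eq:ell}.

(b) Let $r=m=3$ and
\[
 J=\begin{bmatrix}0&-1&0\\1&0&-1\\0&1&0\end{bmatrix},\qquad R=\diag(1,0,0),\qquad B=\diag(1,1,0).
\]
This model is minimal and has the stable characteristic polynomial $s^3+s^2+2s+1$. Here $\rho=1$ and $\rank B=2$. Since $X(0)e_2=e_3$, the function $(e_2e_3\tr+e_3e_2\tr)/s$ is a multiplier with data $Z=0$ and $G=e_3e_3\tr$. Let $\Delta_0$ be adapted to it. By \eqref{eq:data}, a lossless multiplier with $Z_\Xi=0$ has $\range G_\Xi\subseteq\range B$. So no lossless multiplier has data proportional to these by a nonzero factor.

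It remains to verify \eqref{eq:ell}, where $\ell=e_3\tr(B'-C'^{\mathrm T})e_3$. A nearby triple with a pH transfer function is minimal, hence similar to a pH triple. So there is a $Q\succ0$ with
\[
 QB'=C'^{\mathrm T},\qquad QA'+A'^{\mathrm T}Q\preceq0 .
\]
Put $\nu=\varrho\|Q\|$. The first two columns of the equation give $\|Q\|\ge1/2$ and $Q=\diag(1,1,\xi)+O(\nu)$, with $\xi=Q_{33}$. The trailing $2\times2$ block of the inequality is then
\[
 (\xi-1)\begin{bmatrix}0&1\\1&0\end{bmatrix}+O(\nu)\preceq0 ,
\]
so $\xi-1=O(\nu)$. Thus $\|Q-I\|=O(\varrho\|Q\|)$, which implies $\|Q-I\|=O(\varrho)$. Since $B'e_3=O(\varrho)$, we conclude that $\ell=e_3\tr(I-Q)B'e_3=O(\varrho^2)$.
\end{proof}

Nonconstant multipliers are needed even when $H$ is itself pH. Take $\hH(s)=s/(s^2+s+1)$, realized by $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, $R=\diag(1,0)$, and $B=e_1$. Since $\Phi(0)=0$, the function $\Xi=1/s$ is a lossless multiplier. With $\beta(s)=(s^2-s+1)/(s^2+s+1)$, the function
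\[
 \Delta_0(s)=\frac{\beta(s)^2-1}{s}+\frac{5\beta(s)^2}{s+1}
\]
is adapted to $\Xi$, because $\Delta_0+\Xi$ has double zeros at the mirrored poles.

We have $\Delta_0(0)=1$ and $\operatorname{Re}\Delta_0(\ii\omega)=O(\omega^{-2})$ at infinity. So for small $\varepsilon>0$, $H=\hH+\varepsilon\Delta_0$ is strictly positive real and hence has a pH realization. By Proposition~\ref{prop:ph}(a), its unique best pH approximation of order two is $\hH$. Every pH realization of $\hH$ has a singular $R$, because $\Phi(0)=0$. At $\sigma_{1,2}=(1\pm\ii\sqrt3)/2$ the error is $-\varepsilon/\sigma_{1,2}$. Hence the condition $\Delta(\sigma_1)=\Delta(\sigma_2)$ of \cite[Theorem~5.1]{MBG23} does not extend to this optimum.

\section{Time-delay Systems}\label{sec:td}

Fix $\tau>0$ and consider \eqref{eq:model} with
\begin{equation}\label{eq:td}
 \cA(s)=sI-A-e^{-\tau s}A_\tau ,
\end{equation}
where $A,A_\tau\in\mathbb F^{r\times r}$ are arbitrary. The model is stable exactly when $\det\cA$ has no zeros in the closed right half-plane. In \cite[Theorem~6.1]{MBG23}, both matrices are diagonal, $A_\tau$ is invertible, and the poles are simple.

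\subsection{Interpolatory Conditions}

\begin{theorem}\label{thm:td}
Let $H\in\Ht$ and let the model \eqref{eq:td} be stable.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:general} applies, and $T\le(2r-1)\tau$.
\item[(b)] If $A_\tau$ is invertible, then $T=0$. There is an $\omega_0\in\RR$ such that, with $\omega_n=\omega_0+2\pi n/\tau$, the model is stationary if and only if
\[
 \lim_{n\to\infty}\ \sum_{\omega_{-n}<\operatorname{Im}\sigma_k<\omega_n}\Res_{\sigma_k}G=0
 \qquad\text{for }\ G=\Delta X^\sim,\ \ Y^\sim\Delta,\ \ Y^\sim\Delta X^\sim,\ \ e^{\tau s}Y^\sim\Delta X^\sim .
\]
These four limits always exist.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\cA^\sim(s)=-(sI+A^*+e^{\tau s}A_\tau^*)$. Its determinant $d$ is a nonzero polynomial in $s$ and $e^{\tau s}$, so $h(d)\ge0$. The entries of its adjugate have degree at most $r-1$ in $e^{\tau s}$. For $F\in\cT$, the entries of $d^2F^\sim$ therefore have degree at most $2r-1$ in $e^{\tau s}$, and mean type at most $(2r-1)\tau$. Now apply Lemma~\ref{lem:window}.

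(b) We use the classical geometry of the roots of retarded equations \cite{BC63}. Write $x=\operatorname{Re}s$ and $\zeta=se^{-\tau s}$, so that $\cA^\sim(s)=-e^{\tau s}(\zeta I+A_\tau^*)-A^*$. Choose $0<a<b$ so that the spectrum of $-A_\tau^*$ lies in $a<|\zeta|<b$. Choose $\omega_0$ so that neither of $\pm\pi/2-\tau\omega_0$ is an argument of a point of this spectrum.

Consider the half-line $\operatorname{Im}s=\omega_n$, $x\ge0$. There $|\zeta|\ge a$ implies $x=O(\log|n|)$, and hence $\arg\zeta\equiv\pm\pi/2-\tau\omega_0+o(1)$ as $n\to\pm\infty$. For large $|n|$, the point $\zeta$ therefore keeps a fixed distance from the spectrum, and $\|(\zeta I+A_\tau^*)^{-1}\|\le c/(1+|\zeta|)$. Absorbing the bounded term $A^*$, we get
\begin{equation}\label{eq:resolvent}
 \|\cA^\sim(s)^{-1}\|\le\frac{c'}{|s|+e^{\tau x}},
\end{equation}
with $c'$ independent of $n$. The same bound holds for $\omega_{-n}\le\operatorname{Im}s\le\omega_n$ and sufficiently large $x$, where $\zeta\to0$. In particular, each such half-strip contains finitely many $\sigma_k$.

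Since $\|\Delta(s)\|_{\mathrm F}\le\|\Delta\|_{\Ht}/\sqrt{2x}$, each of the four functions $G$ is $O\big(x^{-1/2}(|s|+e^{\tau x})^{-1}\big)$ wherever \eqref{eq:resolvent} holds. Apply the residue theorem on the half-strip, first with $\Delta(\cdot+\epsilon)$ in place of $\Delta$, and then let $\epsilon\to0$. This gives
\[
 \frac1{2\pi}\int_{\omega_{-n}}^{\omega_n}G(\ii\omega)\,d\omega+\sum_{\omega_{-n}<\operatorname{Im}\sigma_k<\omega_n}\Res_{\sigma_k}G
 =O\Big(\int_0^\infty\frac{dx}{\sqrt x\,(n+e^{\tau x})}\Big)\longrightarrow0 .
\]
The vanishing of the four integrals over the whole axis is stationarity with respect to $C$, $B$, $A$, and $A_\tau$. This proves the equivalence. If $\Delta$ vanishes to order $2m_k$ at every $\sigma_k$, all residues are zero and the model is stationary. By Theorem~\ref{thm:general}(b), $T=0$.
\end{proof}

At simple poles, the terms of the four series are given by \eqref{eq:simple}.

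\subsection{Sharpness}

The invertibility of $A_\tau$ cannot be dropped from part (b). Let $r=m=p=1$, $A=-1$, $A_\tau=0$, and $B=C=1$. Then $\cT$ is spanned by $(s+1)^{-1}$, $(s+1)^{-2}$, and $e^{-\tau s}(s+1)^{-2}$, so $T=\tau$. By Theorem~\ref{thm:general}(b), no condition on the values of $H$ and $H'$ at the single mirrored pole $s=1$ characterizes stationarity. The window in \eqref{eq:general} supplies the missing information. This parallels the incompleteness of the eigenfunctions of a delay equation with a singular delay matrix \cite{HVL93}.

\section{Conclusion}\label{sec:concl}

Interpolatory $\Ht$-optimality conditions for structured models need neither diagonalizability, nor simple poles, nor definite dissipation. For second-order and pH models, they are the classical bitangential Hermite conditions for $H+\Xi$, where $\Xi$ is a constant matrix or a lossless function, respectively. This holds apart from the rank-degenerate cases in Theorems~\ref{thm:so} and~\ref{thm:ph}, where weaker conditions take over.

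For delay models, and for second-order models constrained to have symmetric coefficients, we obtain sums over the poles but have not proved a decoupled form. It also remains open to design a convergent iteration of IRKA type that updates $\Xi$ along with the interpolation data.

\begin{thebibliography}{99}
\bibitem{BGR90} J.~A. Ball, I.~Gohberg, and L.~Rodman. \emph{Interpolation of Rational Matrix Functions}. Birkh\"auser, 1990.
\bibitem{BB14} C.~Beattie and P.~Benner. $\Ht$-optimality conditions for structured dynamical systems. Preprint MPIMD/14-18, Max Planck Institute Magdeburg, 2014.
\bibitem{BC63} R.~Bellman and K.~L. Cooke. \emph{Differential-Difference Equations}. Academic Press, 1963.
\bibitem{dB68} L.~de Branges. \emph{Hilbert Spaces of Entire Functions}. Prentice-Hall, 1968.
\bibitem{CS63} D.~Carlson and H.~Schneider. Inertia theorems for matrices: the semidefinite case. \emph{J. Math. Anal. Appl.}, 6:430--446, 1963.
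\bibitem{DAKV26} T.~D\'ozsa, A.~Angino, R.~Krause, and M.~Voigt. Norm-optimal model order reduction in reproducing kernel Hilbert spaces. arXiv:2610.28224, 2026.
\bibitem{Dur70} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.
\bibitem{FBG13} G.~Flagg, C.~Beattie, and S.~Gugercin. Interpolatory $\mathcal H_\infty$ model reduction. \emph{Systems Control Lett.}, 62:567--574, 2013.
\bibitem{GAB08} S.~Gugercin, A.~C. Antoulas, and C.~Beattie. $\Ht$ model reduction for large-scale linear dynamical systems. \emph{SIAM J. Matrix Anal. Appl.}, 30:609--638, 2008.
\bibitem{GPBS12} S.~Gugercin, R.~V. Polyuga, C.~Beattie, and A.~van der Schaft. Structure-preserving tangential interpolation for model reduction of port-Hamiltonian systems. \emph{Automatica}, 48:1963--1974, 2012.
\bibitem{HVL93} J.~K. Hale and S.~M. Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.
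\bibitem{ML67} L.~Meier and D.~Luenberger. Approximation of linear constant systems. \emph{IEEE Trans. Automat. Control}, 12:585--588, 1967.
\bibitem{MBG23} P.~Mlinari\'c, P.~Benner, and S.~Gugercin. Interpolatory $\Ht$-optimality conditions for structured linear time-invariant systems. arXiv:2310.10618, 2023.
\bibitem{PGB16} I.~Pontes Duff, S.~Gugercin, C.~Beattie, C.~Poussot-Vassal, and C.~Seren. $\Ht$-optimality conditions for reduced time-delay systems of dimension one. \emph{IFAC-PapersOnLine}, 49(10), 2016.
\bibitem{PPS15} I.~Pontes Duff, C.~Poussot-Vassal, and C.~Seren. Realization independent single time-delay dynamical model interpolation and $\Ht$-optimal approximation. arXiv:1504.06457, 2015.
\bibitem{PM26} E.~Provoost and W.~Michiels. Computing and optimizing the $H^2$-norm of delay differential algebraic systems. arXiv:2603.10734, 2026.
\bibitem{Ran96} A.~Rantzer. On the Kalman--Yakubovich--Popov lemma. \emph{Systems Control Lett.}, 28:7--10, 1996.
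\bibitem{TBG26} C.~Tilki, T.~Breiten, and S.~Gugercin. From interpolation to $\Ht$ optimality: model reduction for infinite-dimensional linear control systems. arXiv:2604.12862, 2026.
\bibitem{VGA10} P.~Van Dooren, K.~A. Gallivan, and P.-A. Absil. $\Ht$-optimal model reduction with higher-order poles. \emph{SIAM J. Matrix Anal. Appl.}, 31:2738--2753, 2010.
\bibitem{Wil70} D.~A. Wilson. Optimum solution of model-reduction problem. \emph{Proc. IEE}, 117:1161--1165, 1970.
\bibitem{Wya12} S.~Wyatt. \emph{Issues in Interpolatory Model Reduction: Inexact Solves, Second-order Systems and DAEs}. PhD thesis, Virginia Tech, 2012.
\end{thebibliography}

\end{document}
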